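# Minimal Effective Field Theory of Teleparallel Gravity at All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a complete and minimal operator basis for the Effective Field Theory (EFT) of the teleparallel equivalent of general relativity (TEGR) with a scalar field. It holds at every order in derivatives, for both parities and for any potential. At four derivatives exactly 62 parity-even and 53 parity-odd coupling functions are needed, whereas the existing construction has 82 in the even sector alone. We then show that a teleparallel EFT is a field redefinition of a curvature EFT if and only if every formal solution of TEGR extends perturbatively. Hence, whenever the two theories differ, they differ by a constraint that is not suppressed by the heavy scale. Finally, we turn to cosmology. For a nowhere-vanishing potential, all corrections to the standard flat background can be absorbed into the potential, so this background cannot tell the two theories apart.

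## I. Introduction

General relativity (GR) is usually regarded as the first term of a low-energy expansion, whose higher terms are suppressed by a heavy scale $\Lambda$. For gravity with one scalar field, Weinberg [1] reduced the four-derivative terms to two parity-even operators and one parity-odd operator, each multiplied by a function of the scalar. Babichev, Bansal, Mylova and Padilla [2] found five even and three odd operators at six derivatives. For constant couplings, operators can be counted at any order with Hilbert series [3,4].

Gravity can also be described by the torsion of a flat connection. The teleparallel equivalent of general relativity (TEGR) has the field equations of GR [5], and every metric theory has a teleparallel equivalent [6]. However, general torsional actions depend on the choice of parallel frame and not only on the metric [7], so the torsional EFT is much larger.

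Torsional EFTs around a cosmological background were studied in [8,9]. The covariant EFT of TEGR with a scalar was constructed by Mylova, Levi Said and Saridakis [10]. They worked at four derivatives in the parity-even sector and retained 82 coupling functions, 81 of which involve torsion. By comparing Friedmann equations, they concluded that the EFTs of GR and TEGR differ by terms suppressed by $\Lambda$. In related work, metric-affine terms up to dimension four were counted in [6], a four-derivative catalogue for nonmetricity was given in [11], and Feynman rules for torsional models were derived in [12]. To our knowledge, neither a minimal basis for the EFT of [10] nor a criterion for its equivalence to the EFT of GR has been given.

In the present work we provide both, at all orders.

1. We give a basis at every derivative order and prove that no shorter list is complete. We write it explicitly at four derivatives. Its curvature sector reproduces the counts of [1,2] and extends them to all orders.
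2. We characterize the teleparallel EFTs that are equivalent to curvature EFTs.
3. We show that the differences between flat Friedmann equations can be removed by field redefinitions.

The manuscript is arranged as follows. Sec. II fixes the EFT framework, and Sec. III presents the field redefinitions and the independent variables of TEGR. In Sec. IV we construct the basis and compare it with that of GR. Sec. V treats cosmology and Sec. VI concludes. The Appendices contain the technical steps.

## II. The Effective Field Theory approach

We work in four dimensions with signature $(-,+,+,+)$, and over-circles mark Levi-Civita quantities. The scalar $\phi$ ranges over an open interval, on which all functions of $\phi$ are smooth. The leading-order action is

$$
S_0=m_P^2\int d^4x\,e\left[\tfrac12\mathring R-\tfrac12X-V(\phi)\right],\qquad X=\nabla_\mu\phi\nabla^\mu\phi,\quad e=\sqrt{-g}. \tag{1}
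$$

Its field equations are $\mathcal E_{\mu\nu}=\mathcal E_\phi=0$, where

$$
\mathcal E_{\mu\nu}=\mathring G_{\mu\nu}-\nabla_\mu\phi\nabla_\nu\phi+g_{\mu\nu}\left(\tfrac12X+V\right),\qquad 
\mathcal E_\phi=\mathring\square\phi-V'. \tag{2}
$$

They obey the Noether identity

$$
\mathring\nabla^\mu\mathcal E_{\mu\nu}=-\mathcal E_\phi\nabla_\nu\phi. \tag{3}
$$

"On shell" will mean modulo (2) and its derivatives.

The *weight* of a monomial is its number of derivatives. Functions of $\phi$ have weight 0, torsion and covariant derivatives have weight 1, and curvature has weight 2. An EFT is a formal series

$$
S=S_0+m_P^2\sum_{j\ge1}\Lambda^{-2j}\int d^4x\,e\,\Delta L_j, \tag{4}
$$

with $\Delta L_j$ of weight at most $2j+2$. In the EFT of GR the $\Delta L_j$ are polynomials in the curvature, its derivatives and the derivatives of $\phi$, with $\phi$-dependent coefficients. We call these *metric* operators.

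## III. Teleparallel gravity and field redefinitions

### A. Teleparallel equivalent of general relativity

We use the Weitzenböck gauge, in which the tetrad $e^A$ is parallel for the teleparallel derivative $\nabla$ and the torsion is $T^A=de^A$. With $v_\mu=T^\nu{}_{\nu\mu}$, the torsion scalar is

$$
T=\tfrac14T^{\alpha\mu\nu}T_{\alpha\mu\nu}+\tfrac12T^{\alpha\mu\nu}T_{\nu\mu\alpha}-v^\mu v_\mu .
$$

It equals $-\mathring R$ up to a divergence, so (1) is also the action of TEGR with a scalar.

The contortion $K$, the difference between the teleparallel and Levi-Civita connections, is an invertible linear function of the torsion. In our gauge $K^A{}_B=-\mathring\omega^A{}_B$, and flatness reads

$$
\mathring R^A{}_B=-\mathring DK^A{}_B-K^A{}_C\wedge K^C{}_B. \tag{5}
$$

A teleparallel *operator* is a sum of complete contractions of $\nabla^kT^\rho{}_{\mu\nu}$ $(k\geq0)$ and $\nabla^k\phi$ $(k\geq1)$ with the metric and the $\epsilon$ tensor, with $\phi$-dependent coefficients. Equivalently, it is a Lorentz-invariant polynomial in the frame components of these tensors. Counting indices shows that only even weights occur. By (5), metric operators are a special case.

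### B. Field redefinitions of the tetrad and the scalar field

Let $\delta e^A{}_\mu=e^A{}_\nu L^\nu{}_\mu$ and $\delta\phi=\chi$, where $L_{\mu\nu}$ and $\chi$ are covariant polynomials of the same kind. Then

$$
\delta S_0=m_P^2\int d^4x\,e\left[-\mathcal E^{\mu\nu}L_{(\mu\nu)}+\mathcal E_\phi\,\chi\right]. \tag{6}
$$

Only the symmetric part of $L_{\mu\nu}$ contributes, and every symmetric tensor is allowed. Purely symmetric choices were excluded in [10].

Accordingly, an operator of weight at most $n$ is *redundant* if it has the form

$$
\mathring\nabla_\mu J^\mu-\mathcal E^{\mu\nu}L_{\mu\nu}+\mathcal E_\phi\,\chi, \tag{7}
$$

with $J^\mu$ of weight at most $n-1$, and $L_{\mu\nu}$ and $\chi$ of weight at most $n-2$. Two operators are *equivalent* if their difference is redundant. A redefinition of order $\Lambda^{-2j}$ can replace $\Delta L_j$ by any equivalent operator, and otherwise changes only the higher orders of (4).

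### C. Independent on-shell variables

We label Lorentz representations by two spins, and write $\mathbf 4=(\frac12,\frac12)$ and $\mathbf 6=(1,0)\oplus(0,1)$. The following *generators* have weight $k$.

| Generator | Definition | Representation |
|---|---|---|
| $K_k$, $k\ge1$ | $\mathring\nabla^{k-1}K$, symmetrized over the derivative and one-form indices | $\mathrm{Sym}^k\mathbf 4\otimes\mathbf 6$ |
| $\Phi_k$, $k\ge1$ | symmetric traceless part of $\mathring\nabla^k\phi$ | $(\frac k2,\frac k2)$ |
| $W_k$, $k\ge2$ | totally symmetric spinor part of $k-2$ derivatives of the self-dual Weyl tensor | $(\frac k2+1,\frac k2-1)$ |
| $\bar W_k$, $k\ge2$ | complex conjugate of $W_k$ | $(\frac k2-1,\frac k2+1)$ |

The last three rows form an exact set of fields in the sense of Penrose [13].

On shell, every polynomial of weight at most $n$ equals a polynomial of weight at most $n$ in the generators. To see this, trade $T$ and $\nabla$ for $K$ and $\mathring\nabla$, and use induction on the weight. Products are covered by the induction hypothesis, so only single factors need attention.

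Reordering derivatives produces only products. By (5), antisymmetrizing the innermost derivative of $K$ with its one-form index produces a curvature plus products. Thus $\mathring\nabla^{k-1}K$ reduces to $K_k$ and derivatives of the curvature. Eqs. (2) replace the Ricci tensor and $\mathring\square\phi$ by products and terms of lower weight. Through the Bianchi identity they do the same for the divergence of the Weyl tensor. We are left with commuting derivatives of a harmonic scalar and of a divergence-free Weyl spinor, of which only the totally symmetric spinor parts survive.

Appendix A shows that $\phi$ and the generators take arbitrary values at a point on formal power-series solutions of (2). **The reduced polynomial is therefore unique.**

The terms dropped in the reduction are multiples of $\mathring\nabla^j\mathcal E$ of weight at most $n$. Integration by parts brings them to the form (7). Hence, viewing operators as 4-forms, an operator is redundant exactly when it equals $dJ$ on shell, for an invariant 3-form $J$ of weight at most $n-1$.

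## IV. The minimal effective field theory of TEGR

### A. The basis at all orders

It remains to take account of integration by parts. We will show that, up to finitely many constants, its whole effect is to delete the single generator $\Phi_1=\nabla\phi$. A similar elimination of dilaton derivatives was used for purely time-dependent fields by Hohm and Zwiebach [14].

Fix $n$. For $p=2,3,4$, let $U^p$ be the space of Lorentz-invariant $p$-forms that are polynomial in the generators, have *constant* coefficients, and have weight at most $n-4+p$. These spaces are finite-dimensional. Define

$$
\kappa=d\phi\wedge{}=(\Phi_1)_A\,e^A\wedge{}:\qquad U^2\longrightarrow U^3\longrightarrow U^4. \tag{8}
$$

The four components of $\Phi_1$ are independent variables, so $\kappa$ is their Koszul differential. It is exact below the top degree, and its image in the top degree consists of the polynomials that vanish at $\Phi_1=0$. Both facts survive the restriction to the $U^p$, because $\kappa$ is homogeneous and finite-dimensional Lorentz representations are completely reducible. Thus

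$$
U^4=\kappa U^3\oplus\mathcal N^4,\qquad U^3=\kappa U^2\oplus\mathcal N^3. \tag{9}
$$

Here $\mathcal N^4$ consists of the invariants without $\Phi_1$, and $\mathcal N^3$ is any complement of $\kappa U^2$. The map $\kappa:\mathcal N^3\to\kappa U^3$ is an isomorphism. Let $O_1,\dots,O_R$ be a basis of $\mathcal N^4$. We call $\sum_i g_i(\phi)O_i$ a *normal form*.

*Completeness.* For $p=3$ or $4$, choose $\beta_j\in U^{p-1}$ such that the $\kappa\beta_j$ form a basis of $\kappa U^{p-1}$. For $p=4$ we take the $\beta_j$ to be a basis of $\mathcal N^3$. On shell,

$$
d\beta_j=\sum_iM_{ij}(\phi)\,\kappa\beta_i+\nu_j(\phi),\qquad \nu_j(\phi)\in\mathcal N^p,
$$

where the dependence on $\phi$ comes from the potential. For arbitrary functions $F_j(\phi)$ we then have

$$
d\Big(\sum_jF_j\beta_j\Big)=\sum_i\,(F'+MF)_i\,\kappa\beta_i+\sum_jF_j\nu_j. \tag{10}
$$

The linear system $F'+MF=f$ has a solution on the whole interval for every $f$. So we can remove the $\kappa U^{p-1}$ component of any $p$-form by subtracting an exact form. For $p=4$, this shows that every operator is equivalent to a normal form.

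*Independence.* Suppose that a normal form equals $dJ$ on shell. By the case $p=3$, we may change $J$ by an exact form so that $J=\sum_jF_j\beta_j$ with $\beta_j\in\mathcal N^3$. Eq. (10) then gives

$$
F'+MF=0,\qquad \sum_ig_iO_i=\sum_jF_j\nu_j. \tag{11}
$$

Hence the redundant normal forms depend on at most $\dim\mathcal N^3$ constants. The Gauss-Bonnet term with a constant coefficient is the familiar example of such a residual redundancy.

*Minimality.* Suppose that every operator of weight at most $n$ is equivalent to $\sum_{a=1}^mh_a(\phi)P_a$, for some other fixed list $P_a$ of such operators. By (10) and (11), all normal forms of this sum are given by

$$
g=A_1h+A_2F,\qquad F'=A_3h-MF,
$$

with fixed matrices $A_i(\phi)$. At a point $\phi_0$, the derivatives of $g$ of order $0,\dots,k$ are therefore linear in $F(\phi_0)$ and in the derivatives of $h$ of order $0,\dots,k$. Every $g$ must occur, so

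$$
R\,(k+1)\le\dim\mathcal N^3+m\,(k+1)
$$

for all $k$. This forces $m\ge R$.

Each step can be carried out separately in the two parity sectors. In summary:

**Result 1.** *For any potential and any $n$, let the $O_i$ be a basis of the Lorentz-invariant polynomials of weight at most $n$ in*

$$
K_k\ \ (k\ge1),\qquad \Phi_k,\ W_k,\ \bar W_k\ \ (k\ge2). \tag{12}
$$

*Every teleparallel operator of weight at most $n$ is equivalent to $\sum_ig_i(\phi)O_i$. The functions $g_i$ are unique up to a finite-dimensional space, and no list with fewer functions is complete. The same holds in each parity sector.*

The number $r_n$ of basis operators of weight exactly $n$ follows from the Molien-Weyl formula, with no correction for total derivatives:

$$
\sum_nr_nz^n=\int_{SO(4)}d\mu(h)\prod_{k\ge1}\frac1{\det\left[1-z^k\rho_k(h)\right]}. \tag{13}
$$

Here $d\mu$ is the normalized Haar measure, $\rho_1=\mathbf4\otimes\mathbf6$, and for $k\ge2$ the representation $\rho_k$ is the sum of the four rows of the table in Sec. III C.

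Omitting the $K_k$, the same proof gives a minimal basis for the EFT of GR. Its numbers of even and odd operators, derived in Appendix B, are

$$
2+1\quad(n=4),\qquad 5+3\quad(n=6),\qquad 17+9\quad(n=8). \tag{14}
$$

The first two agree with [1] and [2], which used different methods.

### B. The next-to-leading-order Lagrangian

The generator $K_1$ consists of the vector torsion $v$, the axial torsion $b$, and the tensor torsion $\tau\oplus\bar\tau$, with $\tau\in(\frac32,\frac12)$. The parts of $K_2$ and $K_3$ that are self-dual in the Lorentz pair decompose as

$$
\begin{aligned}
\mathrm{Sym}^2\mathbf4\otimes(1,0)&=\underset{Y}{(2,1)}\oplus\underset{Z}{(1,1)}\oplus\underset{B_1}{(1,0)}\oplus\underset{\bar B_2}{(0,1)},\\
\mathrm{Sym}^3\mathbf4\otimes(1,0)&=(\tfrac52,\tfrac32)\oplus(\tfrac32,\tfrac32)\oplus\underset{\Xi_1}{(\tfrac32,\tfrac12)}\oplus\underset{\bar\Xi_2}{(\tfrac12,\tfrac32)}\oplus\underset{\xi}{(\tfrac12,\tfrac12)}.
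\end{aligned} \tag{15}
$$

The remaining parts are their complex conjugates.

A dot will denote the complete contraction of two spinors of the same type. A bracket $[\,\cdot\,\cdot\,]$ denotes the projection of a product on one irreducible type, which is unique up to normalization. The type is that of the object with which the bracket is contracted, and it is $(1,1)$ when two brackets are contracted. The letters $w,w'$ run over $v,b$, the indices $i,j$ run over $1,2$, and pairs are unordered. Finally, $Q_I$ denotes the ten real bilinears of type $(1,1)$:

$$
[vv],\quad[bb],\quad[vb],\quad[\tau\bar\tau],\quad\text{and the real and imaginary parts of }[\tau\tau],\ [\tau v],\ [\tau b]. \tag{16}
$$

Six of them are even and four are odd.

At weight two the basis consists of $v^2$, $b^2$, $\mathrm{Re}\,\tau\!\cdot\!\tau$, which are even, and $v\!\cdot\!b$, $\mathrm{Im}\,\tau\!\cdot\!\tau$, which are odd. The basis at weight four is derived in Appendix B and listed below. The real and imaginary parts of each complex entry give one even and one odd operator.

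| Complex invariants | Real invariants | Even | Odd |
|---|---|---|---|
| | products of two of $v^2,\ b^2,\ v\cdot b$ | 4 | 2 |
| $\tau\cdot[\,[vb]_{(1,0)}\,w]$ | | 2 | 2 |
| $(\tau\cdot\tau)(w\cdot w'),\ \ [\tau\tau]\cdot[ww']$ | $[\tau\bar\tau]\cdot[ww']$ | 8 | 7 |
| $[\tau\tau]\cdot[\tau w],\ \ [\tau\tau]\cdot[\bar\tau w]$ | | 4 | 4 |
| $(\tau\cdot\tau)^2$ | $(\tau\cdot\tau)(\bar\tau\cdot\bar\tau),\ \ [\tau\tau]\cdot[\bar\tau\bar\tau]$ | 3 | 1 |
| $Y\cdot[\tau\bar\tau],\ \ Y\cdot[\tau w]$ | | 3 | 3 |
| $W_2\cdot[\tau\tau],\ \ W_2\cdot[\tau w]$ | | 3 | 3 |
| $B_i\cdot[vb],\ \ B_i\cdot[\tau w]$ | | 6 | 6 |
| $Z\cdot Q_I$ | $\Phi_2\cdot Q_I$ | 16 | 14 |
| $Y\cdot Y,\ \ W_2\cdot W_2,\ \ B_i\cdot B_j,\ \ Z\cdot Z,\ \ Z\cdot\Phi_2$ | $Z\cdot\bar Z,\ \ \Phi_2\cdot\Phi_2$ | 9 | 7 |
| $\tau\cdot\Xi_i,\ \ w\cdot\xi$ | | 4 | 4 |
| **Total** | | **62** | **53** |

Thus (13) begins as $1+5z^2+115z^4$, and the general action at next-to-leading order is

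$$
S=S_0+\frac{m_P^2}{\Lambda^2}\int d^4x\,e\left[g^{(0)}(\phi)+\sum_{i=1}^{5}g^{(2)}_i(\phi)\,O^{(2)}_i+\sum_{i=1}^{115}g^{(4)}_i(\phi)\,O^{(4)}_i\right]. \tag{17}
$$

The terms of weight zero and two must be kept, because the field equations generate them through $V$. All 82 operators of [10] reduce to the even part of (17). Since the reduction integrates (10), constant couplings need not remain constant.

### C. Comparison with the EFT of General Relativity

We now rotate the parallel frame, keeping $g_{\mu\nu}$ and $\phi$ fixed. For an arbitrary antisymmetric $L_{\mu\nu}(x)$, write

$$
\delta\int d^4x\,e\,\Delta L=\int d^4x\,e\,\mathcal A^{\mu\nu}[\Delta L]\,L_{\mu\nu}. \tag{18}
$$

The antisymmetric tensor $\mathcal A$ vanishes identically for metric operators. It vanishes on shell for redundant operators, since the rotation does not change $\mathcal E_{\mu\nu}$ or $\mathcal E_\phi$ in (7).

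We prove the converse with the descent method, which Barnich, Brandt and Henneaux [15] used to classify consistent deformations of Einstein gravity. We give a direct version, because here the redefinitions must be covariant in the torsion and of bounded weight.

Introduce an anticommuting Lorentz ghost $c^A{}_B$ of weight zero, and the differential

$$
\gamma e=-c\,e,\qquad\gamma\mathring\omega=-\mathring Dc,\qquad\gamma c=-c^2,\qquad\gamma\phi=0,
$$

which anticommutes with $d$. Here $e$ is the tetrad one-form. We work on shell, with forms that are polynomial in the generators and in $c$ and its derivatives. Appendix C establishes three facts.

- **(i)** A $d$-closed form of degree at most 3 and positive ghost number is $d$-exact.
- **(ii)** The cohomology of $\gamma$ is the tensor product of the invariant metric forms with an exterior algebra on two elements $\theta_1,\theta_2$ of ghost number 3.
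- **(iii)** A closed invariant metric 1-form is the differential of a metric scalar.

The primitives in (i) and (iii) lower the weight bound by one, and those for $\gamma$ preserve it.

We also use the Chern-Simons forms $\Theta_i$ of $\mathring\omega+c$, built with the two invariant bilinear forms of the Lorentz algebra. They obey the standard transgression formula $(d+\gamma)\Theta_i=\mathcal P_i$, where the $\mathcal P_i$ are the Euler and Pontryagin 4-forms [15]. The part of $\Theta_i$ of ghost number 3 is $\theta_i$, so $d\theta_i$ is $\gamma$-exact.

Let $\Omega_0$ be the 4-form of an operator $\Delta L$ of weight at most $n$, and suppose that $\mathcal A[\Delta L]$ vanishes on shell. By (18), $\gamma\Omega_0+d\Omega_1=0$ for some $\Omega_1$. Applying $\gamma$ and (i) repeatedly gives

$$
(d+\gamma)\,\Omega=0,\qquad\Omega=\Omega_0+\Omega_1+\dots+\Omega_4, \tag{19}
$$

where $\Omega_q$ has ghost number $q$, form degree $4-q$ and weight at most $n-q$. The last nonzero term of $\Omega$ is always $\gamma$-closed. We remove the terms in turn by subtracting $(d+\gamma)$-exact forms.

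1. By (ii) there is no cohomology at ghost number 4, so $\Omega_4$ can be removed.
2. By (ii) we may then take $\Omega_3=\alpha_i\theta_i$, with invariant metric 1-forms $\alpha_i$. The equation $\gamma\Omega_2+d\Omega_3=0$ shows that $(d\alpha_i)\theta_i$ is $\gamma$-exact, so $d\alpha_i=0$. By (iii), $\alpha_i=d\sigma_i$. Subtracting $(d+\gamma)(\sigma_i\Theta_i)=\alpha_i\Theta_i+\sigma_i\mathcal P_i$ removes $\Omega_3$.
3. There is no cohomology at ghost numbers 2 and 1, so $\Omega_2$ and $\Omega_1$ can be removed.

What remains is a $\gamma$-closed form $\Omega_0-dJ$, with $J$ of weight at most $n-1$. By (ii) it is an invariant metric form. Projecting on the invariants of constant Lorentz transformations makes $J$ invariant too. Therefore $\Delta L$ is equivalent to a metric operator.

We next apply this to the full series (4). Solutions will be formal power series in the coordinates and in $\Lambda^{-2}$.

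Suppose that every solution $(e^A,\phi)$ of (2) is the leading term of a solution of $S$, and that $\Delta L_1,\dots,\Delta L_{j-1}$ are already metric. The antisymmetric field equation of $S$ then begins with $\Lambda^{-2j}\mathcal A[\Delta L_j]$. Hence $\mathcal A[\Delta L_j]$ vanishes on all solutions of (2), and so on shell by Appendix A. A redefinition of order $\Lambda^{-2j}$ makes $\Delta L_j$ metric. It preserves the leading terms of solutions, so the induction continues.

Conversely, let $S$ be metric, and suppose that its equations have been solved below order $\Lambda^{-2j}$. By diffeomorphism invariance, the remainder at that order obeys (3) on the leading solution. The construction of Appendix A then cancels it one Taylor degree at a time. Any tetrad of the corrected metric with the given leading term completes the solution.

**Result 2.** *An operator $\Delta L$ is equivalent to a metric operator if and only if $\mathcal A[\Delta L]$ vanishes on shell. A teleparallel EFT (4) is a covariant field redefinition of an EFT of GR if and only if every formal solution of the leading-order equations extends to a formal solution of the EFT.*

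Only three operators in the table are free of the $K_k$, namely $\Phi_2\cdot\Phi_2$ and the two parts of $W_2\cdot W_2$. They represent Weinberg's EFT. If (17) is equivalent to a metric action, it differs from a normal form without the $K_k$ by a solution of (11). The other 112 four-derivative couplings, and the five two-derivative ones, then lie in a fixed finite-dimensional space.

Outside that space the EFT imposes the nontrivial condition $\mathcal A[\Delta L_1]=0$ on the *leading-order* fields. The scale $\Lambda$ drops out of this condition.

For example, take $\Delta L_1=g(\phi)X\,v^\mu\nabla_\mu\phi$. In terms of the inverse tetrad, $v_A=-\mathring\nabla_\mu E_A{}^\mu$, and one integration by parts gives

$$
\mathcal A_{\mu\nu}\propto g\left[X\left(T^\rho{}_{\mu\nu}\nabla_\rho\phi+2v_{[\mu}\nabla_{\nu]}\phi\right)+2\nabla_{[\mu}\phi\nabla_{\nu]}X\right]. \tag{20}
$$

A TEGR solution with zero torsion and $g\,d\phi\wedge dX\neq0$ at one point therefore has no perturbative extension, however large $\Lambda$ is.

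## V. Application to Cosmology

We consider the flat Friedmann-Lemaître-Robertson-Walker (FLRW) ansatz used in [10],

$$
e^A{}_\mu=\mathrm{diag}\big(N(t),a(t),a(t),a(t)\big),\qquad\phi=\phi(t), \tag{21}
$$

and assume that $V$ has no zeros. Let $D=N^{-1}d/dt$, $H=D\ln a$, $u=D\phi$ and $n_\mu=e^0{}_\mu$.

On (21), every operator becomes a polynomial in $D^kH$ and $D^ku$ whose terms have even weight. Conversely, $\nabla^kv$ and $\nabla^{k+1}\phi$ are nonzero constant multiples of $(D^kH)\,n\cdots n$ and $(D^ku)\,n\cdots n$. Contracting indices in pairs, we can therefore obtain every even-weight polynomial $p$ from an operator. If $p$ has no weight-zero term, we can leave two indices open and obtain $p\,n_\mu n_\nu$.

The independent field equations are

$$
\begin{aligned}
\mathcal C&=\mathcal E_{\mu\nu}n^\mu n^\nu=3H^2-\tfrac12u^2-V,\\
\mathcal T&=\mathcal E^\mu{}_\mu=4V-u^2-6DH-12H^2,\\
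\mathcal E_\phi&=-Du-3Hu-V'.
\end{aligned} \tag{22}
$$

By (6), covariant redefinitions remove $p\,\mathcal T$ and $p\,\mathcal E_\phi$ for every $p$, and $p\,\mathcal C$ when $p$ has no weight-zero term. The remaining case follows from the identity

$$
f(\phi)\,\mathcal C=\frac{f}{4V}\left[\mathcal C\,\mathcal T+\left(u^2+6DH+12H^2\right)\mathcal C\right]. \tag{23}
$$

Terms with derivatives of (22) reduce to these cases by integration by parts.

We may thus substitute $DH=-u^2/2$, $Du=-3Hu-V'$ and $H^2=u^2/6+V/3$ in the corrections. A correction of weight $m+1$, with $m$ odd, becomes $f_1u^{m+1}+f_2Hu^m$ plus terms of lower weight. The same substitutions give

$$
a^{-3}D\!\left[a^3\left(Fu^m+GHu^{m-1}\right)\right]=\left[F'-\tfrac{m-1}2G\right]u^{m+1}+\left[G'-3(m-1)F\right]Hu^m+\text{lower weight}. \tag{24}
$$

Equating the two coefficients to $f_1$ and $f_2$ gives a linear system for $F(\phi)$ and $G(\phi)$, which always has a solution. So we can lower the weight repeatedly until only a function of $\phi$ is left. The redefinitions preserve the ansatz (21) and the form of the series (4), so the argument can be repeated at each order in $\Lambda^{-2}$.

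Finally, homogeneity and isotropy leave only the components of the field equations conjugate to $N$, $a$ and $\phi$. These are the Euler-Lagrange equations of the reduced action.

**Result 3.** *Let $V$ be nowhere zero. For every teleparallel EFT (4) there is a covariant field redefinition after which the field equations on (21) are, to all orders,*

$$
3H^2=\tfrac12u^2+V_{\rm eff},\qquad DH=-\tfrac12u^2,\qquad Du+3Hu+V_{\rm eff}'=0, \tag{25}
$$

*with $V_{\rm eff}=V+\sum_{j\ge1}\Lambda^{-2j}V_j(\phi)$.*

These are the equations of GR with a minimally coupled scalar. The unequal Friedmann coefficients found in [10] therefore reflect the choice of field variables and of potential. The two EFTs are indeed different, as stated there, but the difference is the one given by Result 2, and $\mathcal A_{\mu\nu}$ vanishes on (21) by symmetry.

## VI. Conclusions

We constructed a minimal basis for the EFT of TEGR with a scalar field at all orders. It consists of the Lorentz invariants of the on-shell variables other than $\nabla\phi$, and at four derivatives it has 62 even and 53 odd operators. We proved that a teleparallel EFT is either a curvature EFT in other variables, or else excludes some TEGR solutions at zeroth order in $\Lambda^{-1}$. For a nowhere-vanishing potential, the standard flat FLRW background is insensitive to this distinction.

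Three qualifications should be kept in mind. First, minimality refers, as usual, to the redundancies (7) of the leading action, which are the only ones at next-to-leading order. At higher orders, antisymmetric redefinitions also act on nonzero frame-dependent corrections of lower order, and may remove further couplings in a given model. Completeness is unaffected. Second, the condition $\mathcal A_{\mu\nu}=0$ restricts the metric, the scalar and the frame together. We have not determined when it can be met by the choice of frame alone. Third, if further matter fields are present, the redefinitions move some corrections into their couplings.

## Appendix A: Independence of the generators

We first solve a linear problem. Let $s_{\mu\nu}$ be a symmetric homogeneous polynomial with $\partial^\mu s_{\mu\nu}=0$. The flat wave operator is surjective on polynomials, so we can solve $\square\bar h_{\mu\nu}=-2s_{\mu\nu}$. The divergence of $\bar h$ is then harmonic.

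Each $\partial_\nu$ maps the harmonic polynomials onto themselves, because its dual, multiplication by $p_\nu$ modulo $p^2$, is injective. We can therefore cancel the divergence by subtracting a diagonal harmonic tensor. The trace reverse $h$ of the resulting $\bar h$ has linearized Einstein tensor $s_{\mu\nu}$.

Now start with $g=\eta$ and arbitrary values of $\phi$ and $\partial\phi$ at $x=0$. Let $k\ge2$, and suppose that $\mathcal E_{\mu\nu}$ and $\mathcal E_\phi$ are $O(x^{k-2})$. By (3), the part of $\mathcal E_{\mu\nu}$ of degree $k-2$ is conserved. Terms of degree $k$ in $g$ and $\phi$ can thus cancel both equations at degree $k-2$.

We may still add real parts of complex multiples of $\varepsilon_\mu\varepsilon_\nu(p\cdot x)^k$ to $g_{\mu\nu}$ and of $(p\cdot x)^k$ to $\phi$, where $p^2=\varepsilon^2=\varepsilon\cdot p=0$. They leave the lower $W_j$ and $\Phi_j$ at the origin unchanged. They shift $W_k$ and $\Phi_k$ by nonzero elements of irreducible representations, and hence, on taking sums, by arbitrary amounts.

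Finally, choose a tetrad and rotate it by $\exp\lambda(x)$, with $\lambda$ homogeneous of degree $k\ge1$. At the origin this shifts $K_k$ by $\pm\partial^k\lambda$, which is arbitrary. It does not change the metric generators or the $K_j$ with $j<k$. Induction on $k$ completes the proof.

## Appendix B: The invariants of low weight

We use the Clebsch-Gordan rule and the Cauchy formula $\mathrm{Sym}^k(A\otimes B)=\bigoplus_{|\lambda|=k}S_\lambda A\otimes S_\lambda B$. They give

$$
\begin{aligned}
\mathrm{Sym}^2\tau&=(3,1)+(1,1)+(2,0)+(0,0),\\
\tau\otimes\bar\tau&=(2,2)+(2,1)+(1,2)+(1,1),\\
\tau\otimes w&=(2,1)+(2,0)+(1,1)+(1,0),\\
\mathrm{Sym}^2(v\oplus b)&=3(1,1)+3(0,0)+(1,0)+(0,1),\\
\mathrm{Sym}^3\tau&=(\tfrac92\oplus\tfrac52\oplus\tfrac32,\ \tfrac32)+(\tfrac72\oplus\tfrac52\oplus\tfrac32\oplus\tfrac12,\ \tfrac12).
\end{aligned} \tag{B1}
$$

*Four factors of $K_1$.* We sort these by their degree in $\tau$ and $\bar\tau$.

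- Degree 0 gives the 6 products of two scalar products.
- Degree 1 gives 4, since $\mathrm{Sym}^3(v\oplus b)$ contains $(\frac32,\frac12)$ and its conjugate twice each.
- Degree 2 gives $2\cdot3$ pairings of type $(0,0)$ and $3\cdot3$ of type $(1,1)$, so 15.
- Degree 3 gives 8, since each of $\tau^3$, $\tau^2\bar\tau$ and their conjugates contains one vector.
- Degree 4 gives 4. There is one invariant in $\tau^4$, because $S_{(2,2)}=\mathrm{Sym}^2\Lambda^2-\Lambda^4$ of spin $\frac32$ has one singlet. There is likewise one in $\bar\tau^4$, none in $\tau^3\bar\tau$ or its conjugate, and two in $\tau^2\bar\tau^2$.

The total is 37. The only listed entry whose nonvanishing is not immediate from these decompositions is $[\tau\tau]\cdot[\tau w]$. View $\tau$ as two binary cubics $f_1,f_2$ in variables $x,y$, and put $(f,g)=f_{xx}g_{yy}-2f_{xy}g_{xy}+f_{yy}g_{xx}$. One spinor component of the coefficient of $w$ is proportional to $((f_1,f_1),f_2)-((f_1,f_2),f_1)$. For $f_1=x^3+y^3$ and $f_2=x^2y$ this equals $-432x\neq0$.

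*Two factors of $K_1$ and one of weight two.* The generators of weight two form

$$
(2,1)+(1,2)+(2,0)+(0,2)+2(1,0)+2(0,1)+3(1,1). \tag{B2}
$$

By (B1), $\mathrm{Sym}^2K_1$ contains $(1,1)$ ten times and each other type in (B2) three times. This gives $30+24=54$.

*Two factors of weight two.* The symmetric pairings in (B2) number $4+3+3+6=16$.

*One factor of $K_1$ and one of weight three.* Only $\Xi_i$, $\xi$ and their conjugates match a type in $K_1$, which gives 8.

No generator of weight four is a scalar. The total is $37+54+16+8=115$. Parity exchanges the two spins and reverses the sign of $b$, which gives the last two columns of the table.

*The metric sector.* The same rules give the following invariants. Each monomial stands for its unique invariant contraction, unless marked otherwise. All real entries are even.

| Weight | Complex | Real |
|---|---|---|
| 4 | $W_2^2$ | $\Phi_2^2$ |
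| 6 | $W_3^2,\ W_2^3,\ W_2\Phi_2^2$ | $\Phi_3^2,\ \Phi_2^3$ |
| 8 | $W_4^2$, $W_4W_2\Phi_2$, $W_3^2W_2$, $W_3^2\Phi_2$, $W_3\Phi_3\Phi_2$, $W_2\Phi_3^2$, $W_2^4$, $W_2^2\Phi_2^2$ (two) | $\Phi_4^2$, $\Phi_4\Phi_2^2$, $\Phi_3^2\Phi_2$, $\Phi_2^4$ (two), $W_2\bar W_2\Phi_4$, $W_2\bar W_2\Phi_2^2$, $W_2^2\bar W_2^2$ |

This yields (14).

## Appendix C: Proof of (i)-(iii)

The first two arguments are standard [15]. We include them to keep track of the weights. Let $c_k$ denote the symmetrized $k$-th covariant derivative of $c$.

**(i)** Order the terms of a form by the total number of derivatives on the ghosts. The leading part of $d$ is $e^A\partial_A$, acting on the ghosts alone. Ghost polynomials of degree $q\ge1$ form a direct summand of the vector-valued polynomials in $q$ momenta, on which $\partial_A$ multiplies by the total momentum. This is a Koszul complex of four independent variables, so it is exact below degree 4.

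The leading part of a closed form is therefore $e^A\partial_A$ of a form whose weight bound is lower by one. Subtracting $d$ of that form lowers the number of ghost derivatives, and we iterate.

**(ii)** For $k\geq1$ we have $\gamma K_k=\pm c_k$ plus terms of weight at most $k$ that contain only $c_j$ with $j<k$. We may thus use $\gamma K_k$ in place of $c_k$ as a variable. The pairs $(K_k,\gamma K_k)$ are contractible and drop out of the cohomology.

On the remaining variables, $\gamma$ is the Chevalley-Eilenberg differential of $\mathfrak{so}(1,3)$ with values in the metric forms. For a semisimple algebra, this cohomology is the space of invariants tensored with the cohomology of the algebra itself [16]. The complexified algebra is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, whose cohomology is an exterior algebra on two generators of degree 3.

**(iii)** In a closed invariant metric 1-form $\alpha$, take the terms of highest weight. Among them, let $\alpha_*$ collect those with the smallest number $\ell$ of generators. Then $d_0\alpha_*=0$, where $d_0=e^A\partial_A$ sends each generator to the next one in its family. Indeed, all other parts of $d$ add a factor or give a lower weight.

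There is no invariant 1-form with $\ell=0$. For $\ell=1$ the only one is $f(\phi)\,d\phi$, which is exact. So let $\ell\ge2$.

The complex span $\mathcal M$ of the components of the metric generators can be represented by monomials in two spinors $\lambda,\bar\lambda$, with $\partial_A$ acting as multiplication by $\lambda\bar\lambda$. Put $\partial_+=\lambda_1\bar\lambda_1$ and $\partial_-=\lambda_2\bar\lambda_2$. These operators have boost weights $\pm1$ and act injectively on every tensor power of $\mathcal M$.

Write $\mathcal M^{\otimes\ell}=\mathcal M\otimes\mathcal M^{\otimes(\ell-1)}$, and correspondingly $\partial_\pm=\partial_\pm^{(1)}+\partial_\pm^{(2)}$. By injectivity and the grading, this space is a free module over $\mathbb C[\partial_+^{(1)},\partial_-^{(2)}]$, with a basis homogeneous in weight and in the boost weight of the first factor. Replacing these two operators by $\partial_+$ and $\partial_-$ adds only terms of lower boost weight in the first factor. This is a triangular change of basis at each weight, so the module is also free over $\mathbb C[\partial_+,\partial_-]$.

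Thus $\partial_+,\partial_-$ is a regular sequence, and the Koszul cohomology of $d_0$ vanishes in degrees 0 and 1. The same holds on the symmetric Lorentz-invariant summand, so $\alpha_*=d_0\sigma$ for a metric scalar $\sigma$.

Subtracting $d\sigma$ from $\alpha$ raises $\ell$ or lowers the highest weight. Since $\ell$ cannot exceed the weight, the process terminates and $\alpha$ is exact.

## References

[1] S. Weinberg, "Effective field theory for inflation," Phys. Rev. D **77** (2008) 123541.

[2] E. Babichev, S. Bansal, M. Mylova and A. Padilla, "Extending Weinberg's EFT: effective scalar-tensor theories up to sixth order," arXiv:2512.13453.

[3] B. Henning, X. Lu, T. Melia and H. Murayama, "Operator bases, S-matrices, and their partition functions," arXiv:1706.08520.

[4] M. Ruhdorfer, J. Serra and A. Weiler, "Effective Field Theory of Gravity to All Orders," arXiv:1908.08050.

[5] M. Krššák, R. J. van den Hoogen, J. G. Pereira, C. G. Böhmer and A. A. Coley, "Teleparallel theories of gravity: illuminating a fully invariant approach," arXiv:1810.12932.

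[6] A. Baldazzi, O. Melichev and R. Percacci, "Metric-Affine Gravity as an Effective Field Theory," arXiv:2112.10193.

[7] T. P. Sotiriou, B. Li and J. D. Barrow, "Generalizations of teleparallel gravity and local Lorentz symmetry," arXiv:1012.4039.

[8] C. Li, Y. Cai, Y.-F. Cai and E. N. Saridakis, "The effective field theory approach of teleparallel gravity, f(T) gravity and beyond," arXiv:1803.09818.

[9] Y.-M. Hu et al., "The effective field theory approach to the strong coupling issue in f(T) gravity," arXiv:2302.03545.

[10] M. Mylova, J. Levi Said and E. N. Saridakis, "General Effective Field Theory of Teleparallel Gravity," arXiv:2211.11420.

[11] C. Pala, "From Nonmetricity Operators to the Free Spectrum," arXiv:2609.04448.

[12] P. Neckam and M. Pitschmann, "Effective Field Theory for Gravitational Theories with Curvature and/or Torsion," arXiv:2612.14766.

[13] R. Penrose, "A spinor approach to general relativity," Annals Phys. **10** (1960) 171; R. Penrose and W. Rindler, *Spinors and Space-Time*, Vol. 1, Cambridge University Press (1984), Ch. 5.

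[14] O. Hohm and B. Zwiebach, "Duality Invariant Cosmology to all Orders in α′," arXiv:1905.06963.

[15] G. Barnich, F. Brandt and M. Henneaux, "Local BRST cohomology in Einstein-Yang-Mills theory," arXiv:hep-th/9505173; "Local BRST cohomology in gauge theories," Phys. Rept. **338** (2000) 439.

[16] C. Chevalley and S. Eilenberg, "Cohomology theory of Lie groups and Lie algebras," Trans. Amer. Math. Soc. **63** (1948) 85.
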